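\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\rm K}}
\newcommand{\M}{{\rm M}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\OK}{{\mathcal O}_\K}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\Gur}{{\rm G}^{ur}_\K}
\newcommand{\Rf}{{\rm R}_{\K,4}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{conjecture}{Conjecture}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exem}[prop]{Example}
\newtheorem{rema}[prop]{Remark}
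\newtheorem*{Remark}{Remark}

\begin{document}

\title[Unramified $2$-extensions and uniform groups]{Unramified $2$-extensions and uniform groups: an elementary proof of a theorem of Maire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a totally imaginary number field $\K$, Maire bounded the dimension of the uniform quotients of the Galois group of the $2$-class field tower of $\K$, and deduced cases of the unramified Fontaine--Mazur conjecture in its uniform form. We prove his theorem, with a sharper bound, from class field theory and one commutator inclusion. The proof computes no \'etale cohomology group, and uses neither the cohomology nor the structure theory of uniform groups.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $\K$ be a number field and $p$ a prime. Fontaine and Mazur \cite{FM} predict that an everywhere unramified $p$-adic Galois representation of $\K$ cannot have infinite image. The known cases come mainly from two sources.

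$-$ Modularity theorems, as in the work of Buzzard and Taylor \cite{BT}.

$-$ The theory of $p$-adic analytic groups, as in the work of Boston \cite{Boston1}, \cite{Boston2} and Wingberg \cite{Wingberg}.

In the second approach one works with the Galois group $\Gur(p)$ of the maximal unramified pro-$p$ extension of $\K$, and with the following statement (uniform groups are defined in Section~\ref{s:groups}).

\begin{conjecture}\label{conj}
The only uniform quotient of $\Gur(p)$ is the trivial group.
\end{conjecture}

From now on $p=2$. Let $n$ be the $2$-rank of the class group of $\K$. When $\K$ is totally imaginary, Maire \cite{Maire1} considers two invariants. The first is the matrix
$$\M_\K=(x_i\cup x_i\cup x_j)_{1\le i,j\le n},$$
where $(x_i)$ is a basis of $H^1_{et}(\Spec\OK,\F_2)$ and the entries lie in $H^3_{et}(\Spec\OK,\F_2)\simeq\F_2$. The second is the largest dimension $\nu(\K)$ of a totally isotropic subspace for a bilinear form $\B_\K$ defined by Artin symbols, which we recall in Section~\ref{s:forms}. His main theorem is stated in terms of $\M_\K$ in the introduction of \cite{Maire1}, and in terms of $\nu(\K)$ in its Section~3. Here are both versions.

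\begin{Theorem}[Maire]\label{thA}
Assume that $\K$ is totally imaginary, and let $d$ be the dimension of a uniform quotient of $\Gur(2)$.
\begin{enumerate}
\item[$(i)$] One has $d\le n-\frac12\rk(\M_\K)$.
\item[$(ii)$] One has $d=0$ in each of the following cases: $n=3$ and $\rk(\M_\K)\ge1$; $n=4$ and $\rk(\M_\K)\ge3$; $n=5$ and $\rk(\M_\K)=5$.
\item[$(iii)$] One has $d\le\nu(\K)$. Moreover $d=0$ if $\nu(\K)<3$, and $d\le n/2$ if $\B_\K$ is non-degenerate.
\end{enumerate}
\end{Theorem}

The proof in \cite{Maire1} rests on two substantial results. One is the formula of Carlson and Schlank \cite{CS} for $x\cup x\cup y$, obtained through Artin--Verdier duality. The other is Lazard's determination of the cohomology ring of a uniform group \cite{Lazard}. We use neither, and prove the following sharper statement, in which $\Rf$ is the $4$-rank of the class group.

\begin{Theorem}\label{thB}
Let $\K$ be a number field. The dimension $d$ of a non-trivial uniform quotient of $\Gur(2)$ satisfies
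$$3\le d\le\Rf.$$
If $\K$ is totally imaginary, then $\Rf\le n-\rk(\M_\K)$ and $\Rf\le n-\rk(\B_\K)\le\nu(\K)$.
\end{Theorem}

The idea is that every quadratic character of a uniform pro-$2$ group lifts to $\Z/4\Z$, and that a character which lifts gives a zero row in $\M_\K$ and in the matrix of $\B_\K$. The case $d\le2$ is excluded because the group is then metabelian, so that it is finite by the finiteness of class numbers.

\begin{Remark}
Let us say what is due to earlier work.

1) The closest work is Maire's later article \cite{Maire2}. It relates these questions to the $4$-rank and obtains Conjecture~\ref{conj} for more than $99\%$ of imaginary quadratic fields. The use of the $4$-rank should be credited to it, and we claim no novelty for the statement of Theorem~\ref{thB}. Our description of \cite{Maire2} relies on its abstract and on the survey \cite{APRT}. As reported in \cite[Section~3]{APRT}, the bound $d\ge3$ is still deduced there from Lazard's cohomology theorem.

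2) The two facts about groups that we need are known. Proposition~\ref{p:lift} follows from the structure theory of powerful groups \cite[Chapters 2--4]{DDMS}, and our successive approximation is modelled on the proof of \cite[Theorem~4.5]{DDMS}. Proposition~\ref{p:two} follows from the fact that powerful groups on two generators are metacyclic, which belongs to the theory of Lubotzky and Mann \cite{LM}. The simplification offered here is that these theories can be left out too. Both facts follow in a few lines from a single inclusion of ordinary commutator calculus, Lemma~\ref{l:comm}.

3) The link between characters of order $4$ and ideal classes of order $2$ goes back to R\'edei and Reichardt \cite{RR}. It is also classical that $x\cup x$ is the Bockstein of $x$. For a recent use of Bockstein maps in the tame Fontaine--Mazur conjecture, see Feuerpfeil \cite{Feuerpfeil}.
\end{Remark}

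Section~\ref{s:forms} deals with the two bilinear forms, and Section~\ref{s:groups} with pro-$2$ groups. They are independent of each other. Section~\ref{s:arith} combines them and ends with imaginary quadratic fields.

\medskip

{\bf Notations.} Subgroups of profinite groups are closed, homomorphisms are continuous, and generation is topological. We write
\begin{enumerate}
\item[$-$] $N^m$ for the subgroup generated by the $m$th powers of the elements of $N$;
\item[$-$] $[u,g]=u^{-1}g^{-1}ug$;
\item[$-$] $\Cl_\K$ for the $2$-Sylow subgroup of the class group of $\K$. It is a product of $n$ non-trivial cyclic groups, of which $\Rf$ have order at least $4$.
\end{enumerate}
From class field theory we use two facts. The Artin map identifies $\Cl_\K$ with the abelianization of $\Gur(2)$. Every open subgroup of $\Gur(2)$ has finite abelianization, since an unramified abelian extension of a number field is finite.

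\section{Quadratic characters: what we need}\label{s:forms}

\subsection{The two forms}
In this section $\K$ is totally imaginary. Put
$$V=\Hom(\Gur(2),\F_2)=\Hom(\Cl_\K,\F_2),$$
a vector space of dimension $n$.

The natural map $H^*(\Gur(2),\F_2)\to H^*_{et}(\Spec\OK,\F_2)$ respects cup-products and is bijective in degree $1$. Thus $\M_\K$ is the Gram matrix of the form
$$\B^{et}_\K(x,y)=x\cup x\cup y$$
on $V$. This form is linear in $x$ because cup-products commute modulo $2$.

For $y\in V$, let $\K(\sqrt{a_y})$ be the field cut out by $y$. It is unramified over $\K$, so $(a_y)=\mathfrak a_y^2$ for a fractional ideal $\mathfrak a_y$. The class $c_y$ of $\mathfrak a_y$ depends only on $y$ and satisfies $c_y^2=1$, and $y\mapsto c_y$ is a homomorphism. The Artin symbol of $\mathfrak a_y$ in $\K(\sqrt{a_x})/\K$, written additively, is
$$\B_\K(x,y)=x(c_y).$$
This is the form of \cite{Maire1}, carried from the Kummer radical to $V$. By definition, $\nu(\K)$ is the largest dimension of a subspace $W\subset V$ with $\B_\K(W,W)=0$.

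\subsection{Characters that lift to $\Z/4\Z$}

\begin{prop}\label{p:forms}
One has $\Rf\le n-\rk(\M_\K)$ and $\Rf\le n-\rk(\B_\K)\le\nu(\K)$.
\end{prop}

\begin{proof}
Consider the $x\in V$ that are the reduction modulo $2$ of a homomorphism $f:\Cl_\K\to\Z/4\Z$. Decomposing $\Cl_\K$ into cyclic factors shows that they form a subspace of dimension $\Rf$. We check that such an $x$ lies in the left kernel of both forms.

Since $c_y^2=1$, we have $f(c_y)\in\{0,2\}$. Hence $\B_\K(x,y)=0$ for all $y$.

Next view $f$ as a character of $\Gur(2)$, and write it in binary as $f(g)=x(g)+2t(g)$, with digits in $\{0,1\}$. Addition with carry gives
$$t(gh)\equiv t(g)+t(h)+x(g)x(h)\pmod 2.$$
So $x\cup x$ is the coboundary of $t$, and $\B_\K^{et}(x,y)=0$ for all $y$.

The two left kernels have dimensions $n-\rk(\M_\K)$ and $n-\rk(\B_\K)$. Finally, a left kernel is totally isotropic, which gives the last inequality.
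\end{proof}

\begin{rema}
The formula of Carlson and Schlank says that $\B_\K^{et}=\B_\K$. We never need to compare the two forms. The isomorphism $H^3_{et}(\Spec\OK,\F_2)\simeq\F_2$ serves only to define $\M_\K$.
\end{rema}

\section{Uniform pro-$2$ groups: what we need}\label{s:groups}

\subsection{A commutator inclusion}
We take the same definition as \cite{Maire1}.

\begin{defi}
A pro-$2$ group $G$ is \emph{powerful} if $[G,G]\subset G^4$. It is \emph{uniform} if it is also finitely generated and torsion-free. Its \emph{dimension} is then its minimal number of generators, $\dim_{\F_2}G/G^2$.
\end{defi}

Let $G$ be a pro-$2$ group. For a normal subgroup $N$, put
$$N^*=N^2[N,G].$$
The operation $N\mapsto N^*$ preserves inclusions, and $N/N^*$ is central in $G/N^*$ and killed by $2$. Put $G_1=G$ and $G_{i+1}=G_i^*$. In a finite $2$-group this series reaches $1$. So every open normal subgroup of $G$ contains some $G_i$, and $\bigcap_iG_i=1$. Note that $G^4\subset G_3$.

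\begin{lemm}\label{l:comm}
For every normal subgroup $N$ of $G$, one has $[N^*,G]\subset[N,G]^*$.
\end{lemm}

\begin{proof}
Work modulo $[N,G]^*$, so that $[N,G]$ is central and killed by $2$. For $u\in N$ and $g\in G$ we get $g^{-1}u^2g=(u[u,g])^2=u^2$. Thus $N^2$ is central too, and so is $N^*$.
\end{proof}

\subsection{Two consequences}

\begin{prop}\label{p:lift}
If $G$ is uniform of dimension $d$, then $G/G_3\simeq(\Z/4\Z)^d$.
\end{prop}

\begin{proof}
We have $[G,G]\subset G_3$, so Lemma~\ref{l:comm} gives $[G_i,G]\subset G_{i+2}$ for all $i\ge1$, by induction. As $G_{i+1}=G_i^2[G_i,G]$, and as the squares in a compact abelian group form a closed subgroup, we obtain:
\begin{equation}\label{e:sq}
\text{$G_i/G_{i+2}$ is central in $G/G_{i+2}$, and its set of squares is $G_{i+1}/G_{i+2}$.}
\end{equation}
In particular $A=G/G_3$ is abelian and killed by $4$, with $A^2=G_2/G_3$ and $A/A^2\simeq(\Z/2\Z)^d$. To exclude a direct factor $\Z/2\Z$, it suffices to show that every element of order $2$ in $A$ is a square. In other words, we show that $g^2\in G_3$ implies $g\in G_2$.

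Put $g_2=g$. Suppose that $i\ge2$ and $g_i^2\in G_{i+1}$. By \eqref{e:sq} there is $u_i\in G_i$ with $u_i^2\equiv g_i^2$ modulo $G_{i+2}$, and $u_i$ is central modulo $G_{i+2}$. So $g_{i+1}=g_iu_i^{-1}$ satisfies $g_{i+1}^2\in G_{i+2}$. The sequence $(g_i)$ converges to an element $h\in gG_2$ with $h^2=1$. Since $G$ is torsion-free, $h=1$, and so $g\in G_2$.
\end{proof}

\begin{prop}\label{p:two}
If $G$ is powerful and generated by two elements $s,t$, then $D=[G,G]$ is generated by $[s,t]$. In particular $D$ is abelian.
\end{prop}

\begin{proof}
Since $D^2$ is the Frattini subgroup of $D$, we may replace $G$ by $G/D^2$ and assume that $D^2=1$. From $D\subset G_3=G^{**}$ and two applications of Lemma~\ref{l:comm}, we get
$$D^*=[D,G]\subset[G^{**},G]\subset D^{**}.$$
By induction $D^*\subset G_i$ for every $i$, so $D^*=1$ and $D$ is central. The subgroup generated by $[s,t]$ is therefore normal. The quotient of $G$ by it is abelian, so it equals $D$.
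\end{proof}

\section{Arithmetic consequences}\label{s:arith}

\subsection{Proof of Theorem~\ref{thB}}
Let $G$ be a uniform quotient of $\Gur(2)$, of dimension $d$. By Proposition~\ref{p:lift}, the group $(\Z/4\Z)^d$ is a quotient of $\Gur(2)$, hence of $\Cl_\K$. Thus $d\le\Rf$.

Suppose that $d\le2$, and put $D=[G,G]$. The group $G/D$ is finite, being a quotient of $\Cl_\K$. So $D$ is a quotient of an open subgroup of $\Gur(2)$. It is abelian by Proposition~\ref{p:two}, hence finite. Then $G$ is finite and torsion-free, that is, trivial.

The remaining inequalities are Proposition~\ref{p:forms}. \qed

\subsection{Proof of Theorem~\ref{thA}}
All the assertions hold if $d=0$. If $d>0$, Theorem~\ref{thB} gives
$$3\le d\le n-\rk(\M_\K)\qquad\text{and}\qquad 3\le d\le n-\rk(\B_\K)\le\nu(\K).$$
The first chain implies $(i)$. It is impossible when $n-\rk(\M_\K)\le2$, which covers the three cases of $(ii)$. The second chain gives $d\le\nu(\K)$, and it is impossible when $\nu(\K)<3$ or when $\B_\K$ is non-degenerate. This proves $(iii)$. \qed

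\subsection{Imaginary quadratic fields}
We end with two illustrations of the sharper bound. Neither is used above.

\begin{exem}
The following family is taken from \cite{Maire1}. Let $p_1,\dots,p_k\equiv1\pmod4$ and $q\equiv3\pmod4$ be distinct primes, with $\left(\frac{p_i}{p_j}\right)=1$ for $i\ne j$ and $\left(\frac{p_i}{q}\right)=-1$ for all $i$. Put $\K=\Q(\sqrt{-p_1\cdots p_kq})$. By genus theory the characters of the extensions $\K(\sqrt{p_i})/\K$ form a basis of $V$, in which the matrix of $\B_\K$ is the identity. Theorem~\ref{thA} excludes the dimensions $d>k/2$, and gives Conjecture~\ref{conj} for $k\le5$. Theorem~\ref{thB} gives it for every $k$.
\end{exem}

Put $\eta_r=\prod_{j=1}^r(1-2^{-j})$ for $0\le r\le\infty$. Fouvry and Kl\"uners \cite{FK} proved that, among imaginary quadratic fields ordered by absolute discriminant, those with $\Rf=r$ have density $2^{-r^2}\eta_\infty\eta_r^{-2}$. Summing over $r\le2$, we recover the density statement of \cite{Maire2}.

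\begin{coro}[Maire]
For $p=2$, the imaginary quadratic fields satisfying Conjecture~\ref{conj} have lower density at least $\frac{31}{9}\eta_\infty=0.9947\ldots$
\end{coro}

\end{document}
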